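\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator\dom{dom}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\diam{diam}
\DeclareMathOperator\codim{codim}
\DeclareMathOperator\rank{rank}
\DeclareMathOperator\Real{Re}
\newcommand\cD{\mathcal D}
\newcommand\cS{\mathcal S}
\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\eps{\varepsilon}
\newcommand\sess{\sigma_{\rm ess}}
\newcommand\dn{\partial_\nu}

\title{An elementary proof of Schatten--von Neumann estimates for resolvent
differences of generalized Robin Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
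\maketitle

\begin{abstract}
Behrndt, Langer, Lobanov, Lotoreichik and Popov proved that the resolvent
difference of two generalized Robin Laplacians on a smooth bounded domain in
$\RR^n$ lies in $\cS_p$ for every $p>(n-1)/3$, and in smaller classes when the
boundary operators are close to each other. We derive both results from the
Poincar\'e inequality on cubes and one integration by parts. No resolvent
formula, regularity up to the boundary, fractional Sobolev space or eigenvalue
asymptotics is needed. The proof gives the sharp bound $s_k=O(k^{-3/(n-1)})$ and
applies without change to Lipschitz domains.
\end{abstract}

%----------------------------------------------------------------------
\section{Introduction}

A change of the boundary condition of an elliptic operator on a bounded domain
$\Omega\subset\RR^n$, $n\ge2$, is felt mainly near $\partial\Omega$. The
$s$-numbers of the resulting resolvent difference therefore decay at a rate
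governed by $n-1$ rather than $n$. The classical example is M.\,Sh.~Birman's
bound $s_k=O(k^{-2/(n-1)})$ for the Dirichlet and Neumann Laplacians \cite{Bi}.
Two Robin Laplacians are closer than this. Let $-\Delta_\Theta^\Omega$ be the
Laplacian with the boundary condition $u|_{\partial\Omega}=\Theta\,\dn u$, where
$\partial\Omega$ is smooth and $\Theta$ is a self-adjoint, maximal dissipative or
maximal accumulative operator in $L^2(\partial\Omega)$ with
$0\notin\sess(\Theta)$. J.~Behrndt, M.~Langer, I.~Lobanov, V.~Lotoreichik and
I.\,Yu.~Popov showed in \cite[Theorem~3.5 and Corollary~3.6]{BLLLP} that
\begin{equation}\label{eq:main1}
  (-\Delta_{\Theta_1}^\Omega-\lambda)^{-1}-(-\Delta_{\Theta_2}^\Omega-\lambda)^{-1}
  \in\cS_p(L^2(\Omega)),\qquad p>\frac{n-1}{3},
\end{equation}
for all $\lambda$ in both resolvent sets, where either operator may also be the
Neumann Laplacian. For bounded $\Theta_j$ with
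$\Theta_1-\Theta_2\in\cS_{p_0}(L^2(\partial\Omega))$ they extended the range in
\eqref{eq:main1} to
\begin{equation}\label{eq:main2}
  p>\frac{(n-1)p_0}{n-1+3p_0}\,;
\end{equation}
see \cite[Theorem~3.11]{BLLLP}. Their proof combines Krein's formula for quasi
boundary triples \cite{BL} with the $H^2$-regularity of the Neumann problem, the
trace theorem in $H^{3/2}(\partial\Omega)$ and Weyl's law on $\partial\Omega$.
The endpoint bound $s_k=O(k^{-3/(n-1)})$ was later obtained, again from Krein
formulae and elliptic regularity, by G.~Grubb \cite{Gr} and by Behrndt, Langer and
Lotoreichik \cite{BLL}. The asymptotics in \cite{Gr} show that this order is sharp.
More recently G.~Rozenblum \cite{Ro} replaced extension theory by a perturbation
formula for quadratic forms, combined with known spectral estimates for operators
with singular measures. Each of these proofs factorizes the resolvent difference
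and takes the decay of the factors from another spectral theorem.

The purpose of this note is to prove \eqref{eq:main1} and \eqref{eq:main2}
directly. Given a small $h>0$, we impose $O(h^{1-n})$ linear conditions on $f$,
mainly the vanishing of mean values over cubes that shrink to size $h$ at the
boundary. If $u_1,u_2$ are the images of $f$ under the two resolvents, then one
energy estimate, used with the weights $(h+\dist(\cdot,\partial\Omega))^{\mp1}$, gives
\[
  \|\dn u_j\|_{L^2(\partial\Omega)}\le Ch^{3/2}\|f\|
  \quad\text{and}\quad
  \|u_1-u_2\|\le Ch^{3/2}\|\dn(u_1-u_2)\|_{L^2(\partial\Omega)}.
\]
Hence $\|u_1-u_2\|\le Ch^3\|f\|$, and the minimax principle yields the endpoint
bound. The argument stays in $H^1(\Omega)$ and treats all $\lambda$ and all types
of $\Theta_j$ at once. It also covers Lipschitz domains, where $H^2$-regularity fails.

The individual devices are known. Dyadic partitions adapted to a weight, with a
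Poincar\'e inequality on each cube, go back to Birman and M.\,Z.~Solomyak
\cite{BS}. The weighted energy identity is the one familiar from S.~Agmon's decay
estimates \cite{Ag}. M.~Bebendorf and W.~Hackbusch \cite{BH} combined the
Poincar\'e and Caccioppoli inequalities to approximate solutions of elliptic
equations in the interior by finite-dimensional spaces. What is added here is
their combination at the boundary in Lemma~\ref{lem:energy} and its use for
resolvent differences.

%----------------------------------------------------------------------
\section{Weighted energy estimates}

From now on $\Omega\subset\RR^n$, $n\ge2$, is a bounded Lipschitz domain. The norm
and inner product of $L^2(\Omega)$ carry no index, those of $L^2(\partial\Omega)$
carry the index $\partial$, and $\|v\|_1^2=\|v\|^2+\|\nabla v\|^2$. Subspaces need
not be closed. The letter $C$ denotes constants that do not depend on the
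parameter $h$ or on the functions being estimated.

We use three textbook facts about $H^1$. There is a bounded linear extension
operator $E\colon H^1(\Omega)\to H^1(\RR^n)$; the trace satisfies
\begin{equation}\label{eq:trace}
  \|v\|_\partial^2\le C\|v\|\,\|v\|_1,\qquad v\in H^1(\Omega)
\end{equation}
(see \cite[Theorems~1.4.3.1 and 1.5.1.10]{Gri}); and a function $v\in H^1(Q)$ with
mean zero on a cube $Q$ satisfies the Poincar\'e inequality
$\|v\|_{L^2(Q)}\le(\diam Q)\|\nabla v\|_{L^2(Q)}$.

\begin{definition}
Let $\cD$ be the space of all $u\in H^1(\Omega)$ with $\Delta u\in L^2(\Omega)$ for
which there is a (necessarily unique) function $\dn u\in L^2(\partial\Omega)$ such that
\begin{equation}\label{eq:green}
  (\nabla u,\nabla v)=(-\Delta u,v)+(\dn u,v)_\partial,\qquad v\in H^1(\Omega).
\end{equation}
The Neumann Laplacian is $-\Delta$ on $\{u\in\cD:\dn u=0\}$. For an operator
$\Theta$ in $L^2(\partial\Omega)$, the \emph{generalized Robin Laplacian}
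$-\Delta_\Theta^\Omega$ is $-\Delta$ on
$\{u\in\cD:\dn u\in\dom\Theta,\ u|_{\partial\Omega}=\Theta\,\dn u\}$.
\end{definition}

All proofs below apply verbatim if $\cD$ is replaced by a subspace in these
domains. This covers the setting of \cite{BLLLP}, where $\partial\Omega$ is smooth
and one uses the Beals space. It consists of those $u\in H^2_{\rm loc}(\Omega)$ with
$u,\Delta u\in L^2(\Omega)$ for which $u$ and $\nabla u$ have $L^2$ limits along the
surfaces $\{\dist(\cdot,\partial\Omega)=t\}$ as $t\to0$. To see that such a $u$ lies in
$\cD$, apply Green's formula on $\{x\in\Omega:\dist(x,\partial\Omega)>t\}$ and let
$t\to0$. The choice $v=u$ gives $u\in H^1(\Omega)$, and
$v\in C^\infty(\overline\Omega)$ gives \eqref{eq:green} by density.

For $0<h\le1$ we introduce the weight
\[
  r(x)=h+\dist(x,\partial\Omega),\qquad x\in\RR^n.
\]
It satisfies $r\ge h$ and $|\nabla r|\le1$, and $r=h$ on $\partial\Omega$. The first
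lemma is a Hardy inequality whose constant is made small by finitely many linear
conditions.

\begin{lemma}\label{lem:hardy}
Fix $\eps\in(0,1]$. For every $h\in(0,1]$ there is a subspace
$X_h\subset H^1(\Omega)$ with $\codim X_h\le Ch^{1-n}$ such that
\begin{equation}\label{eq:hardy}
  \|U/r\|\le\eps\|U\|_1\quad\text{and}\quad
  \|U\|_\partial\le Ch^{1/2}\|U\|_1,\qquad U\in X_h.
\end{equation}
\end{lemma}

\begin{proof}
Put $\eta=\eps/\|E\|\le1$ and fix a cube $Q_0\supset\overline\Omega$ with
$\diam Q_0>1$. Starting from $Q_0$, split a cube $Q$ into $2^n$ equal cubes whenever
$\diam Q>\eta\min_Qr$. As $r\ge h$, this ends with a finite partition of $Q_0$. Let
$X_h$ consist of those $U$ for which $EU$ has mean zero on each cube of the
partition. Summing the Poincar\'e inequalities over these cubes, we get
\[
  \|U/r\|^2\le\sum_Q\frac{\eta^2}{(\diam Q)^2}\|EU\|_{L^2(Q)}^2
  \le\eta^2\|\nabla EU\|^2_{L^2(Q_0)}\le\eps^2\|U\|_1^2 .
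\]
The function $v=hU/r$ has the same trace as $U$. Moreover, $\|v\|\le h\|U\|_1$ and
$\|v\|_1\le\|U\|_1+\|U/r\|\le2\|U\|_1$. So \eqref{eq:trace} gives the second
inequality in \eqref{eq:hardy}.

It remains to count the cubes. If a cube $Q$ of the partition has diameter $d$, then
its parent, having been split, contains a point where $r<2d/\eta$. Thus
$r\le2d/\eta+2d\le4d/\eta$ on $Q$, and $\int_Qr^{-n}\ge(\eta/(4\sqrt n))^n$. Since
$\partial\Omega$ is a finite union of Lipschitz graphs, the set
$\{x\in Q_0:\dist(x,\partial\Omega)<t\}$ has volume at most $Ct$ for all $t>0$.
By Fubini's theorem the number of cubes is therefore at most
\[
  C\int_{Q_0}r^{-n}\,dx\le C\int_0^\infty\frac{t\,dt}{(h+t)^{n+1}}\le Ch^{1-n}.
  \qedhere
\]
\end{proof}

The second lemma involves no boundary condition.

\begin{lemma}\label{lem:energy}
Fix $\lambda\in\CC$. For every $h\in(0,1]$ there is a subspace $Y_h\subset\cD$ with
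$\codim Y_h\le Ch^{1-n}$ such that, for $u\in Y_h$ and $f=(-\Delta-\lambda)u$,
\begin{align}
  \|u\|_\partial&\le C\bigl(h^{3/2}\|f\|+h\|\dn u\|_\partial\bigr),\label{eq:out}\\
  \|u\|&\le Ch^{3/2}\|\dn u\|_\partial\qquad\text{if }f=0.\label{eq:in}
\end{align}
\end{lemma}

\begin{proof}
Put $\kappa=1+(1+|\lambda|)(1+\diam\Omega)^2$, take $X_h$ from Lemma~\ref{lem:hardy}
with $\eps^2=1/(2\kappa)$, and set
\[
  Y_h=\{u\in\cD: ru\in X_h\text{ and }u/r\in X_h\}.
\]
Then $\codim Y_h\le2\codim X_h$. Let $u\in Y_h$, $a=\pm1$ and $U=r^au$. By the
product rule,
\[
  \|\nabla U\|^2=\|u\nabla r^a\|^2+\Real\bigl(\nabla u,\nabla(r^aU)\bigr),
  \qquad |u\nabla r^a|\le|U|/r .
\]
We apply \eqref{eq:green} with $v=r^aU$, then the bound $r\le1+\diam\Omega$ in
$\Omega$, and finally \eqref{eq:hardy}:
\begin{align*}
  \|U\|_1^2
  &\le\|U/r\|^2+(1+|\lambda|)\|U\|^2+|(f,r^aU)|+h^a|(\dn u,U)_\partial|\\
  &\le\kappa\|U/r\|^2+\|r^{a+1}f\|\,\|U/r\|+h^a\|\dn u\|_\partial\|U\|_\partial\\
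  &\le\tfrac12\|U\|_1^2
    +C\bigl(\|r^{a+1}f\|+h^{a+1/2}\|\dn u\|_\partial\bigr)\|U\|_1 .
\end{align*}
Hence
\[
  \|U\|_1\le C\bigl(\|r^{a+1}f\|+h^{a+1/2}\|\dn u\|_\partial\bigr).
\]
For $a=-1$ this gives \eqref{eq:out}, because
$\|u\|_\partial=h\|U\|_\partial\le Ch^{3/2}\|U\|_1$. For $a=1$ it gives
\eqref{eq:in}, because $\|u\|=\|U/r\|\le\|U\|_1$.
\end{proof}

%----------------------------------------------------------------------
\section{Singular values of resolvent differences}

The $s$-numbers of a bounded operator $D$ in a Hilbert space are
$s_m(D)=\inf\{\|D-G\|:\rank G<m\}$. The operator is compact if and only if they tend
to zero, and then they are the eigenvalues of $(D^*D)^{1/2}$; see
\cite[II.\S2]{GK}. The class $\cS_p$ is defined by $\sum_m s_m(D)^p<\infty$. Taking
$G=DP$, with $P$ the orthogonal projection onto $F^\perp$, we obtain the minimax bound
\begin{equation}\label{eq:minimax}
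  \|Df\|\le\delta\|f\|\text{ on a subspace $F$ with }\codim F<m
  \quad\Longrightarrow\quad s_m(D)\le\delta .
\end{equation}

For a closed operator $\Theta$, the condition $0\notin\sess(\Theta)$ means that
$\Theta$ is Fredholm. We need only that its kernel is finite-dimensional and its
range is closed, so that
\begin{equation}\label{eq:theta}
  \|\varphi\|_\partial\le C\|\Theta\varphi\|_\partial,\qquad
  \varphi\in\dom\Theta,\quad\varphi\perp\ker\Theta .
\end{equation}
Self-adjointness and dissipativity play no role. The following theorem contains
\eqref{eq:main1}.

\begin{theorem}\label{thm:1}
For $j=1,2$, let $A_j$ be either the Neumann Laplacian or $-\Delta_{\Theta_j}^\Omega$,
where $\Theta_j$ is a closed operator in $L^2(\partial\Omega)$ with
$0\notin\sess(\Theta_j)$. Then, for every $\lambda\in\rho(A_1)\cap\rho(A_2)$, the
operator
\[
  D=(A_1-\lambda)^{-1}-(A_2-\lambda)^{-1}
\]
satisfies $s_k(D)=O(k^{-3/(n-1)})$. In particular, $D\in\cS_p(L^2(\Omega))$ for all
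$p>\frac{n-1}{3}$.
\end{theorem}

\begin{proof}
For $f\in L^2(\Omega)$ write $u_j=(A_j-\lambda)^{-1}f$ and $w=u_1-u_2=Df$. Let $F_h$
be the subspace of those $f$ for which, for $j=1,2$, we have $u_j\in Y_h$ and, in the
Robin case, $\dn u_j\perp\ker\Theta_j$. Then $\codim F_h\le Ch^{1-n}$.

Let $f\in F_h$. By \eqref{eq:theta} (trivially in the Neumann case) and \eqref{eq:out},
\[
  \|\dn u_j\|_\partial\le C\|u_j\|_\partial
  \le C\bigl(h^{3/2}\|f\|+h\|\dn u_j\|_\partial\bigr).
\]
For small $h$ the last term can be absorbed, which leaves
\begin{equation}\label{eq:flux}
  \|\dn u_j\|_\partial\le Ch^{3/2}\|f\|,\qquad j=1,2.
\end{equation}
Since $w\in Y_h$ and $(-\Delta-\lambda)w=0$, it follows from \eqref{eq:in} that
\[
  \|Df\|=\|w\|\le Ch^{3/2}\|\dn w\|_\partial\le Ch^3\|f\| .
\]
Now take $h=k^{-1/(n-1)}$. Then $\codim F_h<Nk$ for a fixed integer $N$, and
\eqref{eq:minimax} gives $s_{Nk}(D)\le Ck^{-3/(n-1)}$ for all large $k$. As the
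$s$-numbers are non-increasing, the theorem follows.
\end{proof}

\begin{remark}
The boundary conditions were used only to ensure that
$\|\dn u\|_\partial\le C\|u\|_\partial$ on a subspace of finite codimension in
$\dom A_j$. So the theorem also holds for the conditions
$\dn u=B(u|_{\partial\Omega})$ with any bounded operator $B$ in $L^2(\partial\Omega)$,
for instance multiplication by a complex $L^\infty$ function. It holds likewise for
closed linear relations $\Theta_j$ with finite-dimensional kernel and closed range.
This includes the variants in \cite[Remark~3.7]{BLLLP}.
\end{remark}

A few more linear conditions give the improvement \eqref{eq:main2}. The operators
$\Theta_j$ need not be bounded.

\begin{theorem}\label{thm:2}
In Theorem~{\rm\ref{thm:1}} let $A_j=-\Delta_{\Theta_j}^\Omega$, $j=1,2$, and suppose
that $\Theta_1=\Theta_2+K$ with a compact operator $K$ in $L^2(\partial\Omega)$. Then
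there are constants $N\in\mathbb N$ and $C$ such that
\begin{equation}\label{eq:refined}
  s_{Nk}(D)\le Ck^{-3/(n-1)}s_k(K)\qquad\text{for all large }k.
\end{equation}
In particular, if $K\in\cS_{p_0}(L^2(\partial\Omega))$ with $0<p_0<\infty$, then
$D\in\cS_p(L^2(\Omega))$ for all $p>\frac{(n-1)p_0}{n-1+3p_0}$.
\end{theorem}

\begin{proof}
We keep the notation of the previous proof, with $h=k^{-1/(n-1)}$. For $f\in F_h$ we
require in addition that $\dn w\perp\ker\Theta_1$ and that $\dn u_2$ be orthogonal to
the first $k-1$ eigenvectors of $K^*K$. The codimension is still $O(k)$, and
\eqref{eq:flux} gives
\[
  \|K\dn u_2\|_\partial\le s_k(K)\|\dn u_2\|_\partial\le Ch^{3/2}s_k(K)\|f\| .
\]
Subtracting the two boundary conditions, we find
$\Theta_1\dn w=w|_{\partial\Omega}-K\dn u_2$. Hence \eqref{eq:theta}, together with
\eqref{eq:out} applied to $w$, yields
\[
  \|\dn w\|_\partial\le C\bigl(h\|\dn w\|_\partial+h^{3/2}s_k(K)\|f\|\bigr).
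\]
For large $k$ we absorb the first term on the right, and then \eqref{eq:in} gives
$\|Df\|\le Ch^3s_k(K)\|f\|$. By \eqref{eq:minimax} this proves \eqref{eq:refined}.

If $K\in\cS_{p_0}$, then $k\,s_k(K)^{p_0}\le\sum_m s_m(K)^{p_0}<\infty$. Thus
$s_k(D)=O(k^{-\alpha})$ with $\alpha=\frac3{n-1}+\frac1{p_0}$, and $D\in\cS_p$ for all
$p>1/\alpha=\frac{(n-1)p_0}{n-1+3p_0}$.
\end{proof}

\begin{remark}
Both theorems remain true for $-\operatorname{div}(\mathsf a\nabla)+V$, where
$\mathsf a$ is a real symmetric, bounded, measurable and uniformly positive matrix
function and $V\in L^\infty(\Omega)$. One takes for $\dn$ the conormal derivative
defined by the analogue of \eqref{eq:green}. The product rule identity in the proof of
Lemma~\ref{lem:energy} holds for the form $(\mathsf a\nabla u,\nabla v)$ as well, and
only the constants change.
\end{remark}

%----------------------------------------------------------------------
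\end{document}
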